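# Circle Actions and Calabi–Yau Threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a simply connected projective Calabi–Yau threefold can carry a nontrivial smooth circle action. The example is the threefold of Gross and Popescu that is fibered by $(1,7)$-polarized abelian surfaces. We compute its diffeomorphism invariants, torsion included, and match them with a solution of the sum rules that localization imposes on fixed surfaces. It follows that simply connected compact Ricci-flat Kähler manifolds with a smooth circle action exist in complex dimension $n$ exactly when $n=3$ or $n\ge5$.

## 1. Introduction

Curvature conditions often limit the symmetries of a metric, and sometimes those of the underlying smooth manifold as well. A simply connected compact Ricci-flat manifold has a finite isometry group, by Bochner's theorem. For a Calabi–Yau manifold of holonomy $SU(n)$ with $n$ even, more is true: its $\hat A$-genus is $2$, so it has no nontrivial smooth circle action at all [1].

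For threefolds the $\hat A$-genus gives no information. Dessai and Wiemeler [2] nevertheless excluded circle actions on a class of six-manifolds with $b_2=1$. As Han, Li, Liu and Shen point out [3, Prop. 2.5], this class contains every simply connected Calabi–Yau threefold with $b_2=1$ and torsion-free homology. As far as we know, it has remained open whether any simply connected Calabi–Yau threefold admits a smooth circle action. In this note we show that one does.

Sections 2 and 3 characterize the example as a smooth manifold. Sections 4 and 5 build a circle action on a manifold with the same characterization. The main result is Theorem 5.2.

## 2. Manifolds of Pfaffian type

Let $M$ be a closed, simply connected spin six-manifold, and let $R$ be $\mathbb Z$ or $\mathbb F_7$. For $x,x',x''\in H^2(M;R)=\operatorname{Hom}(H_2(M),R)$ we write
$$xx'x''\in R,\qquad p_1x\in R \tag{2.1}$$
for the cup products evaluated on $[M]$.

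**Definition 2.1.** We call $M$ *of Pfaffian type* if

1. $H_2(M)\cong\mathbb Z^2\oplus(\mathbb Z/7)^2$ and $b_3(M)=6$;
2. $H^2(M;\mathbb Z)$ has a basis $h,f$ with
$$h^3=h^2f=14,\qquad hf^2=f^3=0,\qquad p_1h=-112,\qquad p_1f=0; \tag{2.2}$$
3. both forms (2.1) vanish identically on $H^2(M;\mathbb F_7)$.

**Theorem 2.2.** *Any two manifolds of Pfaffian type are diffeomorphic.*

*Proof.* Put $P=\mathbb Z^2\oplus(\mathbb Z/7)^2$, $K=K(P,2)$ and $K_0=K(\mathbb Z^2,2)$. For each manifold choose an isomorphism $H_2(M)\cong P$ with first component $(h,f)$. This gives a class in $\Omega_6^{\rm Spin}(K)$. By Zhubr's classification [4] (see also [5, Theorems C and D]), two closed simply connected spin six-manifolds with $H_2\cong P$ are diffeomorphic if they have the same bordism class and the same $b_3$. Let $\delta$ be the difference of our two classes.

The group $\Omega_6^{\rm Spin}(K_0)$ is torsion-free (compare [6]). Indeed, it is the sum of two copies of $\Omega_4^{{\rm Spin}^c}\cong\mathbb Z^2$ and the reduced group of $\mathbb{CP}^\infty\wedge\mathbb{CP}^\infty$. The latter embeds in $H_6$, since $Sq^2$ is injective on $H^4$ of the smash product. By (2.2), $\delta$ therefore maps to zero in $\Omega_6^{\rm Spin}(K_0)$. The map $K\to K_0$ is a homology equivalence away from $7$, so $\delta$ is $7$-primary torsion.

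In degrees at most $7$, the reduced homology of $K(\mathbb Z/7,2)$ is $\mathbb Z/7$ in degrees $2,4,6$ and zero otherwise. It is detected by the powers of the fundamental class. By the Künneth formula, the torsion of $H_6(K)$ is thus detected by triple products in $H^2(K;\mathbb F_7)$. Condition 3 shows that $\delta$ maps to zero in $H_6(K)$.

Localized at $7$, the groups $\Omega_q^{\rm Spin}$ with $q\le6$ vanish except for $q=0,4$. Hence $\delta$ is represented by $S^2\times K3$, with $S^2$ mapping to some $z\in P$. The Poincaré dual of $p_1$ then maps to $\pm48z$, so $z$ is torsion. Condition 3 gives $48z=0$. Thus $z=0$ and $\delta=0$. ∎

## 3. The Gross–Popescu threefold

Let $y=(y_i)_{i\in\mathbb Z/7}$ be a general vector with $y_{-i}=-y_i$. Let $V_0\subset\mathbb P^6$ be cut out by the $6\times6$ Pfaffians of the skew matrix
$$\big(x_{(i+j)/2}\;y_{(i-j)/2}\big)_{i,j\in\mathbb Z/7}.$$
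The group $G=(\mathbb Z/7)^2$ acts on $\mathbb P^6$ through the Heisenberg group. We use the following results of Gross and Popescu [7, §5].

- $V_0$ is a $G$-invariant threefold of degree $14$ whose singularities are $49$ ordinary double points.
- $V_0$ has a projective small resolution $V$ with trivial canonical bundle and $h^{1,1}=h^{1,2}=2$.
- There is a morphism $\pi:V\to\mathbb P^1$ whose general fiber maps isomorphically onto a $G$-invariant abelian surface $A\subset V_0$. The hyperplane class gives $A$ a polarization of type $(1,7)$, and $G$ acts on $A$ by translation by the kernel of this polarization.

**Theorem 3.1.** *The threefold $V$ is simply connected and of Pfaffian type.*

Most of the work concerns torsion. The analogous torsion group for the $(1,8)$-polarized threefold was found by Gross and Pavanelli [8].

*Proof.* Let $h$ be the pullback of the hyperplane class and $f$ the class of a fiber.

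*Step 1: the integral forms.* Let $Z\subset\mathbb P(\wedge^2\mathbb C^7)$ be the locus of tensors of rank exactly four. The punctured cone over $Z$ is homogeneous under $GL_7$, with stabilizer homotopy equivalent to $Sp_4\times GL_3$. This cone is therefore $2$-connected. So $Z$ is simply connected, and the hyperplane class identifies $H_2(Z)$ with $\mathbb Z$.

A general $\mathbb P^6$ misses the tensors of rank two and meets $Z$ in a smooth projective threefold. By the Lefschetz theorem for smooth quasi-projective varieties [9, II.1.2], this threefold has the same $\pi_1$ and $\pi_2$ as $Z$. It is a smoothing of $V_0$.

Up to homotopy, $V_0$ arises from its smoothing by attaching $4$-cells, and from $V$ by attaching $3$-cells along the exceptional curves. Hence $V$ is simply connected, and $h:H_2(V)\to\mathbb Z$ is onto with kernel generated by the exceptional curves. In particular $h^{2,0}=h^{0,1}=0$, so $b_2=2$ and $b_3=6$. Also $V$ is spin, since $c_1=0$.

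Let $e$ be an exceptional curve. Some combination of $h$ and $f$ is ample and $h\cdot e=0$, so $f\cdot e>0$. A general fiber embeds in $V_0$, so it meets $e$ only once. Thus $e$ is a section of $\pi$.

It follows that $V$ is the normalization of the graph of $V_0\dashrightarrow\mathbb P^1$, so $G$ acts on $V$ over $\mathbb P^1$. The nodes lie on $A$, where $G$ acts freely. We can therefore label the exceptional curves $e_g=g(e_0)$ with $g\in G$. Since $b_2=2$, the classes $h,f$ form a basis of $H^2(V;\mathbb Z)$, and the torsion subgroup $T\subset H_2(V)$ is generated by the differences $e_g-e_0$.

We have $h^3=14$, $h^2f=14$, $f^2=0$ and $c_2f=c_2(A)=0$. The Pfaffian resolution
$$0\to\mathcal O(-7)\to\mathcal O(-4)^7\to\mathcal O(-3)^7\to\mathcal O\to\mathcal O_{V_0}\to0$$
gives $\chi(V,h)=7$. By Riemann–Roch, $c_2h=56$. Since $p_1=-2c_2$, this proves (2.2).

*Step 2: the monodromy.* Every fiber of $\pi$ is irreducible, because a component of a reducible fiber would be independent of $h$ and $f$. Every fiber has multiplicity one, because there is a section.

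Remove a nonempty finite set from $\mathbb P^1$ so that, over the complement $B$, the space $U=\pi^{-1}(B)$ is an abelian scheme with zero section $e_0$. Put $\Lambda=H_1(A)$. Then $\pi_1(U)=\Lambda\rtimes\pi_1(B)$. To obtain $\pi_1(V)$ we kill one meridian for each removed fiber. These meridians can be taken inside $e_0$, where they generate $\pi_1(B)$. Since $\pi_1(V)=1$,
$$\text{the elements }(\gamma-1)\lambda,\quad \gamma\in\pi_1(B),\ \lambda\in\Lambda,\quad\text{generate }\Lambda. \tag{3.1}$$

Regard $h$ as an alternating form on $\Lambda$, and let $\Lambda^\vee\subset\Lambda\otimes\mathbb Q$ be the dual lattice. Thus $\Lambda^\vee/\Lambda=G$. We claim that
$$\Lambda^\vee=\{v\in\Lambda\otimes\mathbb Q:\ (\gamma-1)v\in\Lambda\text{ for all }\gamma\}. \tag{3.2}$$
The inclusion $\subset$ holds because the points of $\Lambda^\vee/\Lambda$ extend to the sections $e_g$. The other inclusion follows from (3.1) and the identity $h(v,(\gamma-1)\lambda)=h((\gamma^{-1}-1)v,\lambda)$.

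By (3.2), the monodromy is trivial on $L=7\Lambda^\vee/7\Lambda$. This is the two-dimensional radical of $h$ on $\Lambda/7\Lambda$. If $\omega$ is an invariant alternating form on $\Lambda/7\Lambda$ and $l\in L$, then $\omega(l,\cdot)$ is an invariant functional, which vanishes by (3.1). So $\omega$ descends to the two-dimensional quotient by $L$, and is a multiple of $h$. By induction on $k$,
$$\text{every invariant class in }H^2(A;\mathbb Z/7^k)\text{ is a multiple of }h. \tag{3.3}$$

*Step 3: the torsion.* Take coefficients in $R=\mathbb Z/p^k$, and write $\mathcal H^q$ for the local system on $B$ with fiber $H^q(A;R)$. Since $B$ retracts onto a graph, there are exact sequences
$$0\to H^1(B;\mathcal H^{q-1})\to H^q(U;R)\to H^0(B;\mathcal H^q)\to0. \tag{3.4}$$
The kernel of $H^2(V;R)\to H^2(U;R)$ is generated by the removed fibers, so it is $Rf$. The group $G$ acts trivially on $Rf$ and on the outer terms of (3.4). Hence it acts unipotently on $H^2(V;R)$.

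If $p\ne7$, this action must be trivial. Every homomorphism $H_2(V)\to R$ then kills $e_g-e_0$. So $T$ is a $7$-group.

Now let $p=7$ and $t\in H^2(V;R)$. By (3.3) we can subtract a multiple of $h$, which does not change $t$ on $T$, and assume $t|_A=0$. Then $g^*t-t=\varphi(g)f$ for a homomorphism $\varphi:G\to R$. Evaluating on $e_0$ gives $\varphi(g)=t(e_g-e_0)$. This holds for all $t$ and $k$, so $g\mapsto e_g-e_0$ is a homomorphism of $G$ onto $T$.

For injectivity, consider Poincaré duality followed by restriction,
$$\rho:H_2(V;\mathbb F_7)\cong H^4(V;\mathbb F_7)\longrightarrow H^4(U;\mathbb F_7).$$
The class $\rho(e_g-e_0)$ lies in $H^1(B;\mathcal H^3)=H^1(B;\Lambda/7\Lambda)$. Let $v\in\Lambda^\vee$ represent $g$. Retract $B$ onto a bouquet of circles, and slide $e_g$ along $v$ until it agrees with $e_0$ near the base point. Over a circle $\gamma$ the two sections then differ by the loop $(\gamma-1)v$. So, up to sign, $\rho(e_g-e_0)$ is the class of the cocycle $\gamma\mapsto(\gamma-1)v$.

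If this class vanishes, there is $\lambda\in\Lambda$ with $(\gamma-1)(v-\lambda)\in7\Lambda$ for all $\gamma$. By (3.2), $v-\lambda\in7\Lambda^\vee\subset\Lambda$, so $g=0$. Thus $T\cong(\mathbb Z/7)^2$ and $\rho$ is injective on $T$. This completes condition 1.

*Step 4: the forms modulo seven.* All coefficients are now $\mathbb F_7$. The class $\rho(e_0)$ is nonzero on a fiber, so $\rho$ has rank at least three. So does its transpose $H^2_c(U)\to H^2(V)$. Classes in the image of the transpose vanish on $A$, whereas $h$ does not. Since $\dim H^2(V)=4$, this space is spanned by $h$ and the image of $H^2_c(U)$.

By (2.2), $h^3=p_1h=0$. It remains to check four kinds of products, with $t,t',t''\in H^2_c(U)$.

First, $TU$ is pulled back from $B$ as a smooth bundle. So $p_1|_U=0$ and $p_1t=0$.

Second, let $\iota$ be the inversion of the abelian scheme $U$. Every algebraic line bundle on $U$ extends to $V$, so $\iota^*h$ is a multiple of $h$ on $U$. Restricting to $A$ shows that $\iota^*h=h$. Since $h^2|_A=0$, the class $h^2|_U$ lies in $H^1(B;\mathcal H^3)$, where $\iota$ acts by $-1$. Therefore $h^2|_U=0$ and $h^2t=0$.

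Third, use the Leray spectral sequence with compact supports. Since $H^0_c(B;\mathcal H^2)=0$, each of $t,t',t''$ has filtration at least one. The base has real dimension two, so $tt't''=0$.

Finally, $htt'$ is computed by the pairing
$$H^1_c(B;\mathcal H^1)\times H^1_c(B;\mathcal H^1)\to H^2_c(B;\mathbb F_7)$$
induced by the form $(\xi,\xi')\mapsto\langle\xi\xi'h,[A]\rangle$ on $H^1(A)$. This form depends only on the restrictions of $\xi$ and $\xi'$ to $L$. The pairing therefore factors through $H^1_c$ of the constant system $L^*$. Cup products with constant coefficients on $H^1_c(B)$ factor through $H^1(\mathbb P^1)=0$. Hence $htt'=0$. ∎

## 4. Sum rules for fixed surfaces

Let the circle act on a closed oriented six-manifold $M$. Let $\Gamma$ be either the circle, with integer coefficients, or its subgroup $\mathbb Z/7$, with coefficients in $\mathbb F_7$. Suppose that $M^\Gamma$ is a union of surfaces $C_i$ whose normal bundles $N_i$ are complex, with $\Gamma$ acting by scalar multiplication. This orients the $C_i$. Put $k_i=\deg N_i$, and let $u\in H^2(B\Gamma)$ be the standard generator.

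A class $x\in H^2_\Gamma(M)$ restricts on $C_i$ to
$$a_iu+\alpha_i[\mathrm{pt}].$$
We call $a_i$ its *weight* and $\alpha_i$ its *degree* on $C_i$. For $\Gamma=\mathbb Z/7$ there can also be a term in $H^1(C_i)\otimes H^1(B\Gamma)$. It contributes nothing below, since the generator of $H^1(B\Gamma)$ has square zero.

The equivariant Euler class of $N_i$ is $u^2+k_iu[\mathrm{pt}]$. The equivariant class $p_1$ restricts on $C_i$ to twice this Euler class. The localization formula [10, 11] now gives
$$xx'x''=\sum_i\big(\alpha_ia_i'a_i''+a_i\alpha_i'a_i''+a_ia_i'\alpha_i''-k_ia_ia_i'a_i''\big),\qquad p_1x=2\sum_i\alpha_i. \tag{4.1}$$
Applied to a product of only two classes, it produces a multiple of $1/u$. An equivariant integral has no pole at $u=0$, so we obtain the sum rules
$$\sum_i\big(a_i\alpha_i'+a_i'\alpha_i-k_ia_ia_i'\big)=0. \tag{4.2}$$

Identities of this kind serve as obstructions in [2]. In the situation we need, they are also sufficient, apart from a parity condition.

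**Theorem 4.1.** *Let $\alpha_i,k_i$, for $i=-1,0,1$, be integers with $k_i$ even and*
$$\sum_ik_i=0,\qquad\sum_i(\alpha_i-ik_i)=0,\qquad\sum_i(2i\alpha_i-i^2k_i)=0. \tag{4.3}$$
*Then there is a closed simply connected spin six-manifold $M_0$, with $H_2(M_0)\cong\mathbb Z^2\oplus\mathbb Z/7$ and $b_3=0$, carrying a semifree circle action with the following properties.*

1. *The fixed set consists of three spheres $C_i$, with normal degrees $k_i$.*
2. *$H^2_{S^1}(M_0;\mathbb Z)$ has a basis $u,h,f$. The class $h$ has weight $i$ and degree $\alpha_i$ on $C_i$. The class $f$ has weights zero and degrees $(7,-14,7)$.*
3. *$H^2_{S^1}(M_0;\mathbb F_7)$ is spanned by $u,h,f$ and a class $t$ with weights $(0,1,0)$.*

*Proof.* We describe semifree actions by their orbit spaces, following Montgomery–Yang and Levine [12, 13].

Let $F=\bigcup C_i$ be a nonempty closed oriented surface in a closed simply connected oriented five-manifold $W$. Let $u\in H^2(W\setminus F;\mathbb Z)$ take the value $1$ on each meridian sphere. The circle bundle defined by $u$ is a Hopf bundle over each meridian. It therefore closes up to a semifree circle manifold $M$ with orbit space $W$ and fixed set $F$, modeled on $\mathbb C^2/S^1=\mathbb R^3$. We orient $M$ so that it induces the given orientation on $F$.

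Since $F$ has codimension four in $M$, the manifold $M$ is simply connected, it is spin if $W$ is, and
$$H_2(M)=\ker\big(u:H_2(W\setminus F)\to\mathbb Z\big),\qquad H^2_{S^1}(M;R)=H^2(W\setminus F;R).$$
The weights of a class are its values on the meridians. The normal sphere bundle of $C_i$ in $W$ is $\mathbb P(N_i)$, on which $u^2=-k_iu[\mathrm{pt}]$. So, up to a universal sign,
$$\langle xx',[\mathbb P(N_i)]\rangle=a_i\alpha_i'+a_i'\alpha_i-k_ia_ia_i'. \tag{4.4}$$

Take $W=S^2\times S^3$. By general position there are disjoint embedded spheres $C_{-1},C_0,C_1$ representing $7,-14,7$ times a generator of $H_2(W)$. The exact sequence
$$H_3(W)=\mathbb Z\xrightarrow{\ \pm(7,-14,7)\ }\mathbb Z^3\longrightarrow H_2(W\setminus F)\longrightarrow H_2(W)=\mathbb Z\longrightarrow0$$
has the meridians as the basis of $\mathbb Z^3$. It gives $H_2(W\setminus F)\cong\mathbb Z^3\oplus\mathbb Z/7$.

Choose integral classes $u$ and $h$ with meridian values $(1,1,1)$ and $(-1,0,1)$. Let $f$ be the generator of $H^2(W)$. Modulo $7$ there is also a class $t$ with meridian values $(0,1,0)$. The resulting manifold has Euler characteristic $\chi(F)=6$, so $b_3=0$.

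This manifold has every required property except possibly the values of $\alpha_i$ and $k_i$. Its values do satisfy (4.3), by (4.2) applied to $(u,u)$, $(u,h)$ and $(h,h)$. Its $k_i$ are even, because $k_i\bmod2$ is $w_2$ of the normal bundle of $C_i$ in the spin manifold $W$. We now adjust these values by changing the linking of the spheres.

Fix $i<j$. The semifree action on $\mathbb{CP}^3$ that fixes two skew lines $D_i,D_j$ has orbit space $S^5$. The normal degrees of the lines are $\pm2$. Choose an equivariant class with weights $i$ and $j$ on them. By (4.2), for one of the two orientations of $\mathbb{CP}^3$ the degrees are
$$\beta_{ij}:\qquad \alpha_i=\alpha_j=j-i,\qquad k_i=-2,\qquad k_j=2.$$
The other orientation gives $-\beta_{ij}$.

Form the connected sum $W\#S^5\cong W$ away from the surfaces, and extend $u$ and $h$ by the classes just described. Then join $C_i$ to $D_i$ by an oriented tube along an arc. Let $\Delta$ be a disc spanning a cross-section of the tube. The complement of the old surfaces and the arc is diffeomorphic to the complement of the new surfaces and $\Delta$. The meridian of $\Delta$ is, up to sign, the difference of the meridians of $C_i$ and $D_i$. Both $u$ and $h$ vanish on it, so they extend across $\Delta$.

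The boundary of a regular neighborhood of $C_i\cup D_i\cup\text{arc}$ is homologous, in the old complement, to the sum of the two old sphere bundles. In the new complement it is homologous to the new sphere bundle. So, by (4.4), the numbers $k_i$ and $\alpha_i$ add under this operation. Join $C_j$ to $D_j$ in the same way. We again have three spheres in the same homology classes, and the data have changed by $\pm\beta_{ij}$.

Finally, the $\beta_{ij}$ generate all solutions of (4.3) with even $k_i$. Subtracting multiples of $\beta_{-1,0}$ and $\beta_{0,1}$ makes every $k_i$ zero. Then (4.3) forces $\alpha$ to be a multiple of $(1,-2,1)$, and this solution is $\beta_{-1,1}-\beta_{-1,0}-\beta_{0,1}$. ∎

## 5. A circle action on the threefold

Theorem 4.1 supplies one of the two copies of $\mathbb Z/7$ in Definition 2.1. The other comes from orbits with isotropy group $\mathbb Z/7$. Write $\mathbb C_m$ for the representation of the circle of weight $m$.

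**Lemma 5.1.** *There is a closed simply connected spin six-manifold $Q$, with $H_2(Q)\cong\mathbb Z/7$ and $b_3=0$, on which both forms (2.1) vanish modulo $7$. It has a circle action whose fixed set is a two-sphere with normal representation $\mathbb C_1^2$.*

*Proof.* Consider the equivariant map
$$S(\mathbb C_1^2)\to S(\mathbb C_1\oplus\mathbb C_7)\times S(\mathbb C_7\oplus\mathbb C_1),\qquad (z,w)\mapsto\left(\frac{(z,w^7)}{|(z,w^7)|},\ \frac{(z^7,w)}{|(z^7,w)|}\right).$$
The first component determines $z$, and is a local diffeomorphism where $w\ne0$. The second determines $w$, and is a local diffeomorphism where $z\neq0$. So the map is an embedding. It represents $(7,7)\in H_3(S^3\times S^3)$.

Its normal bundle descends to a rank three bundle over $S(\mathbb C_1^2)/S^1=S^2$. Stably this is the bundle associated to $\mathbb C_7^2$, so it has $w_2=0$ and is trivial. We can therefore replace an invariant neighborhood $S(\mathbb C_1^2)\times D^3$ by $D(\mathbb C_1^2)\times S^2$. Call the result $Q$.

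The manifold $Q$ is simply connected. Its group $H_2$ is the cokernel of the map $H_3(S^3\times S^3)\to\mathbb Z$ given by intersection with $(7,7)$, which is $\mathbb Z/7$. Hence $Q$ is spin. The fixed set of the circle is $0\times S^2$, so $\chi(Q)=2$ and $b_3=0$.

The fixed set of $\mathbb Z/7$ consists of this sphere and the torus $S(\mathbb C_7)\times S(\mathbb C_7)$. Both have a product normal bundle with fiber $\mathbb C_1^2$, so $k_1=k_2=0$. A class $x\in H^2(Q;\mathbb F_7)$ extends equivariantly, because $Q$ is simply connected. By (4.2),
$$\alpha_1+\alpha_2=0,\qquad (a_1-a_2)\alpha_1=0.$$
Then (4.1) gives $p_1x=0$ and $x^3=3(a_1^2-a_2^2)\alpha_1=0$. ∎

**Theorem 5.2.** *The simply connected projective Calabi–Yau threefold $V$ admits an effective smooth circle action.*

*Proof.* The integers
$$(\alpha_{-1},\alpha_0,\alpha_1)=(-7,-42,-7),\qquad(k_{-1},k_0,k_1)=(28,0,-28)$$
satisfy (4.3). Let $M_0$ be the manifold given by Theorem 4.1. By (4.1),
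$$h^3=3(-14)+56=14,\qquad h^2f=7+7=14,\qquad hf^2=f^3=0,$$
$$p_1h=2(-56)=-112,\qquad p_1f=0.$$
These are the values (2.2).

Modulo $7$, all the $k_i$ vanish, as do all degrees of $u$, $h$ and $f$. Let $\tau_i$ be the degrees of $t$. The sum rules (4.2) for $(t,u)$, $(t,h)$ and $(t,t)$ read
$$\tau_{-1}+\tau_0+\tau_1=0,\qquad\tau_1-\tau_{-1}=0,\qquad2\tau_0=0.$$
So every $\tau_i$ vanishes. By (4.1), both forms (2.1) vanish on $H^2(M_0;\mathbb F_7)$.

Let the circle act on $S^3\times S^3$ by rotating one complex coordinate of each factor. This action, and those on $M_0$ and $Q$, all have fixed points with tangent representation $\mathbb R^2\oplus\mathbb C_1^2$. This representation has an orientation-reversing equivariant isometry. We can thus form the equivariant connected sum
$$M=M_0\ \#\ Q\ \#\ 3(S^3\times S^3).$$
The action on $M$ is effective. The invariants in Definition 2.1 are additive under connected sum, so $M$ is of Pfaffian type. By Theorems 3.1 and 2.2, $M$ is diffeomorphic to $V$. ∎

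**Corollary 5.3.** *A simply connected compact Ricci-flat Kähler manifold of complex dimension $n$ with a nontrivial smooth circle action exists if and only if $n=3$ or $n\ge5$.*

*Proof.* For $n=3$ take $V$. For $n\ge5$ take the product of $V$ with a smooth hypersurface of degree $n-1$ in $\mathbb P^{n-2}$. These have Ricci-flat Kähler metrics by Yau's theorem.

There is no simply connected Ricci-flat compact curve. For $n=2$ or $4$, the decomposition theorem [14] writes the manifold as a product of even-dimensional Calabi–Yau and irreducible hyperkähler factors. It is spin with $\hat A=\chi(\mathcal O)>0$, so [1] excludes a circle action. ∎

The abelian fibration is what makes the construction possible. By (4.1) and (4.2), a class $f$ with all weights zero satisfies $p_1f=0$ and $f^2x=0$ for every $x$, just as the class of an abelian fiber does. With such a class present, the three fixed spheres leave enough freedom in (4.3) to make $p_1h$ negative.

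The $(1,8)$-polarized threefold of [7] has $8/7$ times the numbers (2.2), so its integral forms also come from a solution of the sum rules. Its torsion is $2$-primary [8], and we have not computed the additional bordism invariants that then arise. We do not know whether it admits a circle action, or whether any simply connected Calabi–Yau threefold with torsion-free homology does.
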